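\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.08in,top=.9in,bottom=.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\LIN}{\mathsf{DSPACE}(n)}
\newcommand{\poly}{\operatorname{poly}}
\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\title{Isolation for Circuits of Unbounded Depth\\ Is Equivalent to Circuit Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Explicit isolating weights for semi-unbounded circuits of logarithmic depth make \(\LogCFL\) unambiguous. We prove that such weights exist for circuits of unbounded depth if and only if \(\E\) requires circuits of exponential size. In particular, they would give \(\mathsf P=\mathsf{BPP}\). We also find where the lower bounds begin. For width \(N\) and depth \(a\log N\), isolation is possible at cost \(N^{O(\sqrt a)}\), and a small enough constant in this exponent implies exponential formula lower bounds.
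\end{abstract}

\section{Introduction}
Hoza~\cite{Hoza} proved \(\mathsf{NL}=\mathsf{UL}\) by constructing isolating weights for paths. Pavan and Vinodchandran~\cite{PV} carried the construction over to certificate trees of circuits of logarithmic depth. The next class is that of semi-unbounded circuits of any depth, whose evaluation is \(\mathsf P\)-complete. Random weights of polynomial size still isolate there. We show that derandomizing them is equivalent to the hardness hypothesis of Impagliazzo and Wigderson~\cite{IW}. We do not prove that hypothesis, and we obtain no new collapse of classes.

That hardness gives isolation is known~\cite{ARZ,KvM}. Our contribution is the converse and its quantitative form. Arvind and Mukhopadhyay~\cite{AM} derived lower bounds from isolation for set systems whose membership test is an arbitrary circuit. Krishan and Limaye~\cite{KL} gave a barrier for isolation by deleting edges. Here only weights are used, and the objects to be isolated are those of~\cite{PV}.

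The idea is that a circuit can compute with its own weights. It reads some weights, predicts weights at higher levels, and uses the prediction to force a tie. If the weights isolate, the table of predictions must be hard to compute.

\section{Proof}
A \emph{circuit} is layered, with variables as leaves on level zero. Every other gate is an AND of two gates, or an OR of one or more gates, from the preceding level. A \emph{copy} is an OR with one child. The \emph{width} is the largest number of gates on a level. A certificate tree takes one true child at each OR and both children at each AND. Given positive integer gate weights \(w\), the minimum weight \(F(v)\) of a certificate tree at a true gate \(v\) satisfies
\[
 F(v)=w(v)+F(p)+F(q)\quad\text{at an AND},\qquad
 F(v)=w(v)+\min_{p}F(p)\quad\text{at an OR},
\]
where \(p,q\) denote true children, and \(F(v)=w(v)\) at a leaf. As in~\cite{PV}, \(w\) is \emph{min-unique} on an input if this minimum tree is unique at every true gate. By induction on the level, this holds exactly when no OR has two children attaining its minimum.

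An \emph{isolation scheme} is an algorithm that is given a circuit and lists weight functions \(w_z\), indexed by \emph{seeds} \(z\in[M]\), with values in \([W]\). On every input to the circuit, at least \(3/4\) of the seeds must give a min-unique function. The \emph{cost} is \(\max(M,W)\). The scheme sees the circuit but not its input. A polynomial-time algorithm that also saw the input could simply break ties level by level.

Lower bounds refer to ordinary \emph{Boolean circuits} and formulas, with fan-in two AND and OR gates and free negations, and hold for all large input lengths \(n\). Logarithms are to base two.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item There is a polynomial-time isolation scheme of polynomial cost for all circuits if and only if some language in \(\E=\mathsf{DTIME}(2^{O(n)})\) requires Boolean circuits of size \(2^{\Omega(n)}\).
\item There are constants \(C,\varepsilon>0\) such that the following holds for each sufficiently large constant \(a\). For circuits of width at most \(N\) and depth at most \(a\log N\), with \(N\) large, there is a logspace isolation scheme of cost \(N^{C\sqrt a}\). If there is a polynomial-time scheme of cost \(N^{\varepsilon\sqrt a}\), then some language in \(\E\) requires formulas of size \(2^{\Omega(n)}\).
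\end{enumerate}
Both parts also hold with logspace in place of polynomial time and \(\LIN\) in place of~\(\E\).
\end{theorem}

\begin{proof}
We first give the two constructions. The rest of the proof derives the lower bounds.

\subsection*{Weight functions}
Consider a circuit with \(s\) gates and a fixed input. Choose the weights uniformly from \([W]\), where \(W\) is the least power of two above \(5s^2\). For distinct true gates \(p,q\) on one level, \(w(p)\) occurs once in \(F(p)\) and does not affect \(F(q)\). So \(F(p)=F(q)\) with probability at most \(1/W\), and \(w\) is min-unique with probability at least \(9/10\). A Boolean circuit of size \(\poly(s)\) tests whether \(w\) is min-unique. Under the hypothesis of part~1, a generator with seed length \(O(\log s)\) fools all such tests with error \(1/10\). It runs in polynomial time if the hard language is in \(\E\)~\cite{IW}, and in logspace if it is in \(\LIN\)~\cite{KvM}. Its outputs form the scheme.

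For part~2 we use the weights of~\cite{PV} with a fresh seed for each block of levels. Such blocks were used by van Melkebeek and Prakriya~\cite{vMP}. Label the gates on each level by distinct words \(E(v)\) of a logspace-computable binary code of length \(b=O(\log N)\) and distance at least \(\log(4N^3)\). Put \(L=\lceil\sqrt a\log N\rceil\). For \(v\) on level \(iL+h\), with \(0\le h<L\), set
\[
 w_z(v)=1+\sum_{j=1}^{b}6^{h+b-j}E(v)_j\,z^{(i)}_j ,\qquad z^{(i)}\in\{0,1\}^b .
\]
There are at most \(\sqrt a+1\) blocks, so the cost is \(N^{O(\sqrt a)}\).

The analysis is that of~\cite{Hoza,PV}. Fix distinct true gates \(p,q\) on level \(iL+h\), and let \(B_j=6^{h+b-j}\). Turning on \(z^{(i)}_j\) raises the weight of every tree at \(p\) by \(B_jE(p)_j\), plus an amount between \(0\) and \(B_j\sum_{r\ge1}(2/6)^r=B_j/2\). The same bounds hold for \(F(p)\), and likewise for \(q\). So if \(E(p)_j\ne E(q)_j\), the flip changes \(F(p)-F(q)\) by between \(B_j/2\) and \(3B_j/2\) in absolute value. Since \(\frac32\sum_{j'>j}B_{j'}<B_j/2\), once all other bits are fixed at most one setting of these bits gives \(F(p)=F(q)\). Equality thus has probability at most \(1/(4N^3)\), and there are at most \(N^3\) pairs.

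\subsection*{From isolation to hardness}
Fix an integer \(c\ge1\), let \(N\) be large in terms of \(c\), and put \(m=\lfloor N^{1/20}\rfloor\). Constants in \(O(\cdot)\) may now depend on \(c\), but \(K\) below is absolute.

\begin{claim}\label{main}
For each \(d\le m\) there is a logspace-constructible circuit \(\mathcal U\), of width at most \(N^{9/10}\) and depth at most \(Kc(c\log N+d)\), with the following property. From any list of weight functions for \(\mathcal U\) with \(M,W\le N^c\), one can compute in space \(O(\log N)\) a set \(Z\) of at least half the seeds, and the truth table of a function \(f\) on \(O(\log N)\) bits. If \(f\) has a Boolean circuit of size at most \(m\) and depth at most \(d\), then \(\mathcal U\) has an input on which no \(w_z\) with \(z\in Z\) is min-unique.
\end{claim}

If the list comes from an isolation scheme, then \(f\) has no such Boolean circuit. For part~1, choose \(c\) so that the scheme has cost at most \(N^c\) on circuits of width and depth at most \(N\), and take \(d=m\). Then \(f\) requires size more than \(m\).

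For part~2, take \(\varepsilon=1/(3\sqrt K)\), \(a\ge9K\), \(c=\lceil\varepsilon\sqrt a\rceil\) and \(d=\lfloor\log m\rfloor\). The depth of \(\mathcal U\) is at most \(2Kc^2\log N\le a\log N\). A Boolean circuit of depth \(d\) has at most \(m\) gates, so \(f\) requires depth more than \(d\). A formula of size \(S\) can be rebalanced to depth \(O(\log S)\)~\cite{Spira}, so \(f\) requires formulas of size \(N^{\Omega(1)}\).

In both cases, on inputs of length \(n\) take \(N=2^{\lfloor n/K'\rfloor}\), with a constant \(K'\) large enough that \(f\) has at most \(n\) arguments, and apply \(f\) to a prefix. This language is in \(\E\) for a polynomial-time scheme and in \(\LIN\) for a logspace scheme. It remains to prove Claim~\ref{main}.

\subsection*{Ties}
Let \(\ell=2^{20(c+2)}\). The graph \(G\) has layers \(0,\ldots,\ell\), with all edges from each layer to the next. Layers \(0\) and \(\ell\) consist of a source and a sink, and the others have \(m\) vertices each. A \emph{route} is a path from source to sink. Given edge weights, a \emph{tie} is a pair of routes of equal weight such that the layers on which they differ form a nonempty interval. The next claim is in the spirit of Hoza's lower bound for a single oblivious weight function~\cite{HozaLB}.

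\begin{claim}\label{tie}
Every integer edge weighting of \(G\) under which all routes have weight in \([-N^{c+1},N^{c+1}]\) has a tie.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose there is none. We show by induction on \(j\) that for each \(\alpha>0\) there is \(\gamma_j(\alpha)>0\), independent of \(m\), with this property. If \(x\) and \(y\) are at least \(2^j\) layers apart, every set \(\mathcal A\) containing at least an \(\alpha\) fraction of the paths from \(x\) to \(y\) has at least \(\gamma_j(\alpha)m^j\) distinct weights. Take \(\gamma_0=1\).

Let \(j\ge1\). For each weight occurring in \(\mathcal A\), fix a representative path. Every path of \(\mathcal A\) shares an interior vertex with its representative, since otherwise the two extend to a tie. So for some interior layer \(h\), the set \(\mathcal A'\) of paths that meet their representative on layer \(h\) has density at least \(\alpha/\ell\). Within \(\mathcal A'\), the weight determines the vertex on layer \(h\).

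By symmetry, assume layer \(h\) is at least \(2^{j-1}\) layers from \(x\). Put \(\beta=\alpha/(2\ell)\). For at least \(\beta m\) vertices \(v\) on layer \(h\), the set \(\mathcal A'\) contains at least a \(\beta\) fraction of the paths through \(v\). For each such \(v\), some fixed path from \(v\) to \(y\) completes at least a \(\beta\) fraction of the paths from \(x\) to \(v\) to members of \(\mathcal A'\). This gives \(\gamma_{j-1}(\beta)m^{j-1}\) weights for each \(v\), and different \(v\) give different weights. So \(\gamma_j(\alpha)=\beta\gamma_{j-1}(\beta)\) works.

With \(j=20(c+2)\), the routes have \(\Omega(N^{c+2})\) distinct weights, a contradiction.
\end{proof}

Mark one vertex on every layer. Let \(P_0\) be the route through the marked vertices. For an edge \(e\) or a vertex \(v\), let \(P_e\) or \(P_v\) be the route that uses it and otherwise stays on marked vertices. Put \(\mathcal B=\{P_e:e\in E(G)\}\). This set contains \(P_0\) and every \(P_v\). If a route \(P\) has edges \(e_h\) and vertices \(v_h\), then comparing edges layer by layer gives, for every weighting \(\lambda\),
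\begin{equation}\label{span}
 \lambda(P)-\lambda(P_0)=\sum_{h=1}^{\ell}\bigl(\lambda(P_{e_h})-\lambda(P_0)\bigr)-\sum_{h=1}^{\ell-1}\bigl(\lambda(P_{v_h})-\lambda(P_0)\bigr).
\end{equation}

\subsection*{The circuit}
Let \(\Lambda\) be the least power of two with \(\Lambda\ge N^{c+2}\), and put \(U=\Lambda^7\) and \(A=\Lambda^{10}\). A \emph{signal} is an ordered pair \((p,q)\) of true gates on one level. Its \emph{value} is \(F(p)-F(q)\). Swapping the gates negates the value. Sums and minima of values are available through
\begin{equation}\label{ops}
\begin{aligned}
 (x-y)+(x'-y')&=(x+x')-(y+y'),\\
 \min(x-y,\,x'-y')&=\min(x+y',\,x'+y)-(y+y').
\end{aligned}
\end{equation}
This is the usual expression of a ReLU network as a difference of tropical polynomials~\cite{ZNL}. The gates that carry out these operations have weights of their own, which act as noise. The circuit \(\mathcal U\) has three parts.

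\emph{The unit.} Start with two leaves, which will be set to true. On each of the next \(\log(2U)\) levels place two gates, each the AND of the two below. On the following level take the AND of the last two gates and a copy of one of them. Under \(w_z\), this signal has a value \(u_z\) with \(U\le u_z\le5UW\).

\emph{The processor.} It holds \(m^8\) signals, called \emph{registers}, all initially equal to the unit. To \emph{select} one of several gates, AND each with a private variable, carried up from level zero by copies, and OR the results. The input will set exactly one of these variables to true. A \emph{step} takes six levels. For each register, it selects four gates from the previous registers, forms both right-hand sides of~\eqref{ops}, and selects one of them. So the input can program each new register to be the sum or the minimum of any two old registers, either of which may be negated. This also provides maxima, absolute values, and holding a value.

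The depth of \(\mathcal U\) will be at most \(N\), so a step adds an error of at most \(4NW\) in absolute value. There are at most \(N/6\) steps. Hence holding a value, or any computation with only minima, maxima and negations, adds an error of at most \(N^2W\le\Lambda\).

\emph{The traps.} A trap computes shortest paths in \(G\). For each edge \(e\) it receives a \emph{control} signal \((p_e,q_e)\). Call \(e\) \emph{open} if this signal is negative, and put \(\pi(e)=\max\{0,F(p_e)-F(q_e)\}\). Let \(\mu_e\) be the OR of \(p_e\) and \(q_e\), let \(p'_e\) be a copy of \(p_e\), and write \(\Sigma=\sum_eF(\mu_e)\). For each \(e\), build a private balanced tree \(T_e\) of ANDs and copies that combines \(p'_e\) and all \(\mu_{e'}\) with \(e'\ne e\). Its root \(s_e\) satisfies
\[
 F(s_e)=\Sigma+\pi(e)+w(p'_e)-w(\mu_e)+w(T_e),
\]
where \(w(T_e)\) is the total weight of the new gates of the tree. Thus the controls contribute exactly the same amount \(\Sigma\) to all open edges.

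Give the source of \(G\) a true gate \(o_{\rm src}\). For an edge \(e=(x,y)\), let \(a_e\) be the AND of \(o_x\) and \(s_e\), with \(T_e\) extended by copies to reach the required level. Let \(o_y\) be the OR of the gates \(a_e\) over the edges entering \(y\). Define
\[
 \lambda(e)=w(p'_e)-w(\mu_e)+w(T_e)+w(a_e)+w(o_y).
\]
Every path \(Q\) has \(|\lambda(Q)|\le NW\). By induction, for \(y\) on layer \(h\),
\begin{equation}\label{dist}
 F(o_y)=F(o_{\rm src})+h\Sigma+\min_Q\bigl(\lambda(Q)+\pi(Q)\bigr),
\end{equation}
where \(Q\) ranges over the paths from the source to \(y\).

Build in the same way a separate reference path of \(\ell\) edges from the source, whose trees combine all the \(\mu_e\) and no \(p'_e\). Its last gate has value \(F(o_{\rm src})+\ell\Sigma+\lambda_{\rm ref}\), where \(\lambda_{\rm ref}\le NW\) is the total weight of its new gates. Form the signal consisting of the sink's gate and this gate. Double it \(\log A\) times, each time replacing a gate by the AND of two copies of it. The result is the \emph{output} of the trap.

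\begin{claim}\label{trap}
Suppose every control of a trap has absolute value at least \(\Lambda\).
\begin{enumerate}
\item[(i)] If the open edges form one route \(P\), the output is \(X(P)=A\lambda(P)+\nu\). Here \(\nu\) is a fixed linear form in the weights of the trap's gates, and \(|X(P)|\le3ANW\).
\item[(ii)] If the open edges are those of a tie for \(\lambda\), then \(w\) is not min-unique.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of the claim]
Since \(\Lambda>2NW\), in~\eqref{dist} a path of open edges beats every path containing an edge that is not open. In (i), the signal before doubling therefore has value \(\lambda(P)-\lambda_{\rm ref}\). Each doubling adds a fixed linear form in the weights, of absolute value at most \(3W\). In (ii), let \(y\) be the vertex where the two routes rejoin. Exactly two open paths reach \(y\). They have equal weight and different last edges, so two children of \(o_y\) attain its minimum.
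\end{proof}

Let \(k=2m|E(G)|\). A \emph{bank} consists of \(m\) groups of \(k\) traps side by side. The circuit has \(T=42c\) banks, one after another, alongside the processor. Each bank takes its controls from \(O(m^6)\) fixed registers. When it finishes, the next processor step may also select its outputs. Between the end of one bank and the start of the next, and before the first, the processor runs for \(K_0(c\log N+d)\) steps, for a large absolute constant \(K_0\).

The unit and each bank have depth at most an absolute constant times \(c\log N\), so \(\mathcal U\) has depth at most \(Kc(c\log N+d)\). A bank has \(O(m^4)\) traps of width \(O(m^4)\). The processor uses \(O(m^{16})\) variables in each of \(O(m)\) steps. So the width is at most \(m^{18}\le N^{9/10}\).

\subsection*{Reading the weights}
Now fix the list \((w_z)\). For a trap \(\tau\) and \(P\in\mathcal B\), let \(X_z(\tau,P)\) be the number in Claim~\ref{trap}(i) under \(w_z\). It does not depend on how the processor is programmed. Choose the least \(\theta\in[\Lambda]\) such that all the numbers
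\[
 x_z(\tau,P)=X_z(\tau,P)/u_z+\theta
\]
are at distance at least \(1\) from \(\Lambda\mathbb Z\). It exists because each of the \(O(N^cm^6)\) triples \((z,\tau,P)\) excludes at most two values. We have \(|x_z(\tau,P)|<\Lambda^4\). Call \(R_z(\tau,P)=\lfloor x_z(\tau,P)/\Lambda\rfloor\) the \emph{reading}.

\begin{claim}\label{same}
If \(R_z(\tau,P)=R_{z'}(\tau,P)\) for all \(P\in\mathcal B\), then \(\tau\) has the same ties under \(w_z\) and \(w_{z'}\).
\end{claim}
\begin{proof}[Proof of the claim]
Let \(\delta,\delta'\) be the integer vectors \((\lambda(P)-\lambda(P_0))_{P\in\mathcal B}\) for the two seeds. Their entries have absolute value at most \(2NW\). Subtracting the readings at \(P_0\) cancels \(\nu\), so \(\xi=\delta/u_z-\delta'/u_{z'}\) satisfies \(\|\xi\|_\infty<2\Lambda/A\). For all \(P,Q\in\mathcal B\),
\[
 |\delta_P\delta'_Q-\delta_Q\delta'_P|=u_z\,|\xi_P\delta'_Q-\xi_Q\delta'_P|
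 \le 5UW\cdot4NW\cdot\frac{2\Lambda}{A}<1 .
\]
These integers vanish, so \(\delta\) and \(\delta'\) are linearly dependent. If one is zero, the entries of the other are at most \(5UW\cdot2\Lambda/A<1\) in absolute value, so both are zero. Hence \(\delta'\) is a nonzero multiple of \(\delta\). By~\eqref{span}, equality of the weights of two routes is a homogeneous linear condition on \(\delta\).
\end{proof}

We represent a bit by a register of absolute value at least \(\Lambda\), positive for \(1\) and negative for \(0\). The constant bits are obtained from \(\pm u_z\).

\begin{claim}\label{digits}
From the output \(X_z(\tau,P)\), a program independent of \(z\) computes \(3\log\Lambda+1\) bits that encode \(R_z(\tau,P)\) injectively, each with absolute value at least \(3\Lambda\). It uses \(O(\log N)\) registers, and its number of steps is at most an absolute constant times \(\log\Lambda\).
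\end{claim}
\begin{proof}[Proof of the claim]
Let \(J=3\log\Lambda\). Set \(x_0=x_z(\tau,P)\) and \(x_i=|x_{i-1}|-2^{J-i}\Lambda\) for \(1\le i\le J\). Then \(|x_i|<2^{J-i}\Lambda\), and \(x_i\) is at distance at least \(1\) from \(\Lambda\mathbb Z\). The reading determines the signs of \(x_0,\ldots,x_J\). Conversely, the sign of \(x_J\) determines \(\lfloor x_J/\Lambda\rfloor\), and the other signs then determine each \(\lfloor x_i/\Lambda\rfloor\) in reverse order.

The processor approximates the numbers \(u_zx_i\). It needs \(J+1\) multiples \(\kappa u_z\), with integers \(1\le\kappa\le\Lambda^4\), and computes each by doubling and adding. The held unit has error at most \(\Lambda\), and one round turns an error \(\eta\) into at most \(2\eta+2\Lambda\). So each multiple is available with error at most \(4\Lambda^5\). The recurrence for \(x_i\) does not amplify errors, so \(u_zx_i\) is obtained with error at most \(\Lambda^6\). Since \(|u_zx_i|\ge\Lambda^7\), the result has the correct sign and absolute value at least \(3\Lambda\).
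\end{proof}

On these bits the processor can evaluate any Boolean circuit, with one register per gate and a constant number of steps per level, using minimum for AND and maximum for OR. All bits keep absolute value at least \(2\Lambda\).

On a given input, each trap yields only one reading. We next choose which one. Call two seeds \emph{far in a bank} if their vectors \((R_z(\tau,P))_{P\in\mathcal B}\) differ for at least \(k\) traps \(\tau\) of that bank.

\begin{claim}\label{probe}
One can choose in logspace a route \(P_\tau\in\mathcal B\) for every trap so that, whenever \(z,z'\) are far in a bank, \(R_z(\tau,P_\tau)\ne R_{z'}(\tau,P_\tau)\) for some trap \(\tau\) of that bank.
\end{claim}
\begin{proof}[Proof of the claim]
Let \(r=100c\). Choose the routes \(r\)-wise independently, giving each member of \(\mathcal B\) probability at least \(1/(2|E(G)|)\). A random polynomial of degree less than \(r\) over a field of size \(\Theta(N)\) does this with \(O(\log N)\) bits. For a far pair, the number of traps that separate it is a sum of \(r\)-wise independent indicators with mean \(\mu\ge m\). Such a sum is zero with probability at most \(8\bigl((r\mu+r^2)/\mu^2\bigr)^{r/2}\)~\cite{BR}, which is \(O(N^{-5c/2})\). There are at most \(TN^{2c}\) choices of a bank and a pair. So some sample point works for all of them, and we take the first.
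\end{proof}

\subsection*{Forcing a tie}
Let \(O_t(z)\) be the string of bits from Claim~\ref{digits} that encode the readings \(R_z(\tau,P_\tau)\) of all traps in the first \(t\) banks. Let \([z]_t\) be the set of seeds with the same string as \(z\), so that \([z]_0=[M]\). Order the classes \([z']_t\) contained in \([z]_{t-1}\) by decreasing size, and by least element among equal sizes. Let \(\rho_t(z)\) be the position of \([z]_t\). Then \(|[z]_t|\le|[z]_{t-1}|/\rho_t(z)\), so
\[
 \prod_{t=1}^{T}\rho_t(z)\le M\le m^{21c}=m^{T/2}.
\]
Each seed therefore has \(\rho_t(z)\le m\) for at least half the values of \(t\). Fix the least \(t\) for which
\[
 Z=\{z:\rho_t(z)\le m\}
\]
contains at least half the seeds.

The string \(O_{t-1}(z)\) has \(O(m^4\log N)\) bits. View them as the coefficients of a polynomial over a field of characteristic two whose size is the least power of two above \(N^{2c+1}\). Two different such polynomials agree at fewer than \(N\) points. So evaluation at some field element separates all the different strings that occur. Take the first such element, and call the resulting value \(\varphi(z)\). It has \(O(\log N)\) bits, each a parity of bits of \(O_{t-1}(z)\), and it determines \([z]_{t-1}\).

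We can now define \(f\). Its arguments are a trap \(\tau\) of bank \(t\), an edge \(e\) of \(G\), and a field element \(\phi\). Suppose \(\tau\) lies in group \(j\). Take the \(j\)th class \([z']_t\) inside \(\{z:\varphi(z)=\phi\}\), and let \(z^*\) be its least seed. By Claim~\ref{tie}, \(\tau\) has a tie under \(w_{z^*}\). Set
\[
 f(\tau,e,\phi)=0\iff e\text{ belongs to the lexicographically first such tie}.
\]
If the arguments are invalid or the class does not exist, set \(f=1\). All numbers in these definitions have \(O(\log N)\) bits, and so does a pair of routes, since \(\ell\) is constant. Every choice is made by exhaustive search or counting over polynomially many objects, with a constant depth of nesting. Hence \(Z\) and the truth table of \(f\) are computable in space \(O(\log N)\).

Suppose \(f\) has a Boolean circuit of size at most \(m\) and depth at most \(d\). Choose the input of \(\mathcal U\) to run the following program. In each trap \(\tau\) before bank \(t\), open exactly the route \(P_\tau\). Compute \(O_{t-1}(z)\) by Claim~\ref{digits}, and then compute \(\varphi(z)\). For each trap \(\tau\) of bank \(t\) and each edge \(e\), compute \(f(\tau,e,\varphi(z))\) and use it as the control of \(e\). Afterwards, hold all registers. This uses \(O(m^7)\) registers and fits in the steps allowed between banks. The input is the same for all seeds.

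Let \(z\in Z\) and \(j=\rho_t(z)\). Under \(w_z\), every trap in group \(j\) of bank \(t\) has its open edges set to a tie under \(w_{z^*}\), where \(z^*\) is the least seed of \([z]_t\). The seeds \(z\) and \(z^*\) have the same readings at the routes \(P_\tau\) of bank \(t\). By Claim~\ref{probe}, they are not far in that bank. The group has \(k\) traps, so in one of them the readings of \(z\) and \(z^*\) agree on all of \(\mathcal B\). By Claim~\ref{same}, the open edges of that trap also form a tie under \(w_z\). By Claim~\ref{trap}(ii), \(w_z\) is not min-unique. This proves Claim~\ref{main} and the theorem.
\end{proof}

For polynomial-time schemes, the theorem holds even if only one seed is required to work on each input. Give the scheme \(\lceil c\log N\rceil+1\) disjoint copies of \(\mathcal U\), which together have width at most \(N\). Apply Claim~\ref{main} to each copy in turn, with the seeds not in any earlier set \(Z\), until none remain. If all the resulting functions had Boolean circuits of size at most \(m\) and depth at most \(d\), one input would defeat every seed. So the function that takes the index of the copy as a further argument is hard.

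\section*{AI disclosure}
The results and text of this note were produced by Claude, an AI system. The proofs have not been refereed or machine-checked.

\end{document}
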